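# Effective and sharp bounds for Cohen–Macaulay diagonals of Rees algebras

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $A$ be a geometrically integral standard graded algebra over a field $k$, of dimension $n\ge2$ and multiplicity $\mu$, with maximal ideal $\mathfrak m$. Let $I$ be a nonzero proper homogeneous ideal, minimally generated by forms $f_1,\dots,f_r$ of degrees
$$d=d_1\ge\dots\ge d_r=\delta .$$
Write $R=A[It]$, and let $\ell\le\min(n,r)$ be the analytic spread of $I$.

The *diagonals* of $R$ are the rings $k[(I^e)_c]$ with $e\ge1$ and $c>de$. They are coordinate rings of embeddings of the blow-up of $\operatorname{Proj}A$ along $I$. We write CM for Cohen–Macaulay. We call $R$ *locally CM* if $R\otimes_AA_P$ is CM for every $P\in\operatorname{Proj}A$.

### Known results

Conca, Herzog, Trung and Valla [CHTV, Theorem 4.6] determined the CM diagonals for complete intersections in a polynomial ring. They conjectured that, over a polynomial ring, every CM Rees algebra has a CM diagonal. Lavila-Vidal proved this [LV, Theorem 2.3.12]. She also showed [LV, Theorem 3.4.12] that if $A$ and $R$ are CM, then $k[(I^e)_c]$ is CM for
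$$c>de+\sum_{j=2}^{r-1}(d_j-\delta)+\max\{0,(r-1)\delta+a(A)\}.\tag{1}$$
She could replace $r$ by $\ell$ when all the generators have the same degree.

Under weaker hypotheses the known bounds are not explicit.

* Suppose that $R$ is locally CM and $H^i_{\mathfrak m}(A)_0=0$ for $i<n$. Then some $\alpha$ makes all diagonals with $c\ge de+\alpha$ CM [LV, Theorem 3.5.3]. This extends work of Cutkosky and Herzog [CH].
* Hà and Trung [HT, Theorems 2.2 and 2.4] proved that if one diagonal is CM, then so are all those with $e>e_0$ and $c>de+\varepsilon$. Here $e_0=0$ in the locally CM case.

The constants $\varepsilon$ and $e_0$ are defined through the local cohomology of $R$ and its canonical module. Hà and Trung point out that $\varepsilon$ is hard to compute even for smooth centres, and ask for a bound in terms of the $d_j$ in that case. For smooth subvarieties of complex projective space, such bounds come from [BEL] and [EHL]. General regularity estimates are doubly exponential in $n$; see [CS], and [TZ] for integral closures of powers.

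### New results

The first theorem gives a singly exponential bound in every characteristic, with no further assumption on the singularities.

**Theorem 1.** *Put $N=3(n+1)^5\mu^2(d+1)^n$.*

1. *If one diagonal of $R$ is CM, then $k[(I^e)_c]$ is CM for all $e\ge N$ and $c\ge de+N$.*
2. *Suppose that $R$ is locally CM and $H^i_{\mathfrak m}(A)_0=0$ for $i<n$. Then $k[(I^e)_c]$ is CM for all $e\ge1$ and $c\ge de+N$. In this range, $H^i_{\mathfrak m}(I^e)_c=0$ for all $i$.*

The second theorem replaces $r$ by $\ell$ in (1) for arbitrary generator degrees.

**Theorem 2.** *Suppose that $A$ and $R$ are CM and $\ell\ge2$. Put $\beta=\sum_{j=2}^{\ell-1}(d_j-\delta)$. Then $k[(I^e)_c]$ is CM for all $e\ge1$ and*
$$c>de+\beta+\max\{0,(\ell-1)\delta+a(A)\}.$$

Thus, over a polynomial ring, $c>d(e+n-1)$ suffices however many generators $I$ has. By [CHTV, Theorem 4.6], Theorem 2 is exact for complete intersections with $(\ell-1)\delta\ge n$. The third theorem shows that Theorem 2 is also sharp when the maximum is $0$, and that Theorem 1 is close to optimal.

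**Theorem 3.** *Let $A$ be a polynomial ring in $n$ variables and let $q\ge2$.*

1. *For $\ell\ge3$ and $n\ge\ell^2-1$, the ideal $I=(x^\ell,y^\ell)(x,y,z_1^q,\dots,z_{\ell-2}^q)$ has a CM Rees algebra, analytic spread $\ell$, and $\beta=(\ell-2)(q-1)$. A diagonal is CM if and only if $c>de+\beta$.*
2. *For $n\ge5$ there is an ideal $I$ with $d=(n-3)(q-1)+1$ and $R$ locally CM such that, for every $e\ge1$, the diagonal with $c=de+q^{n-2}-2$ is not CM.*

For polynomial rings in a fixed number $n\ge5$ of variables, the best constant in either part of Theorem 1 therefore has order between $d^{n-2}$ and $d^n$. We do not determine the exact exponent. The qualitative results of [LV] and [HT] also allow rings $A$ that are not domains, which we do not treat.

### Conventions

Extending the field, we assume that $k$ is algebraically closed. Bigrade $R$ by $R_{(c,e)}=(I^e)_ct^e$, and put
$$\mathfrak p=\mathfrak mR,\qquad\mathfrak q=(It)R,\qquad\mathfrak M=\mathfrak p+\mathfrak q .$$
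For $c>de$, the ideal generated by $R_{(c,e)}$ has the same radical as $\mathfrak p\cap\mathfrak q$. Each diagonal has dimension $n$. Comparing Čech complexes, as in [LV, Proposition 2.1.2], gives
$$k[(I^e)_c]\text{ is CM}\iff H^i_{\mathfrak p\cap\mathfrak q}(R)_{(cs,es)}=0\ \text{ for all }i<n,\ s\in\mathbb Z.\tag{2}$$

## 2. A vanishing theorem

Let $Q$ be a standard bigraded domain over $k$ with $\dim_kQ_{(1,0)}\ge2$ and $\dim_kQ_{(0,1)}\ge2$. Put
$$\mathfrak b=(Q_{(1,1)}),\qquad B=\bigoplus_sQ_{(s,s)},\qquad Z=\operatorname{Proj}B.$$
Let $m\ge1$ and $D$ be the dimension and degree of $Z$. Let $\lambda\ge1$ be an integer with the following property.

> $(*)$ There are $v_0,\dots,v_{m+1}\in B_1$ with $v_0\ne0$, and $0\ne h\in k(Z)$, such that the functions $\xi_i=v_i/v_0$ $(1\le i\le m+1)$ satisfy a nonzero polynomial equation of degree at most $\lambda$, and $hz/v_0$ is a polynomial of degree at most $\lambda$ in the $\xi_i$ for every $z\in B_1$.

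Then $k(Z)=k(\xi)$. So $\xi$ maps $Z$ birationally to a hypersurface $\{\Phi=0\}\subset\mathbb A^{m+1}$, with $\Phi$ irreducible of degree at most $\lambda$.

**Proposition 4.** *Suppose that $Z$ is CM, and put $N_0=(m+1)^5\lambda D$. Then $H^i_{\mathfrak b}(Q)_{(a,b)}=0$ for all $i$ if $a,b\ge N_0$, and for all $i\le m$ if $a,b\le-N_0$.*

The main point is to construct low-degree annihilators of local cohomology that have no common zero, even at singular points (Steps 1–3). Passing from annihilators to vanishing, as in Step 4, is a known technique [MV, Ch]. Free submodules over a Noether normalization are also used in [TZ].

*Proof.* Fix $0\le j_0\le m$, and let $M$ be $\bigoplus_sQ_{(s+j_0,s)}$ or $\bigoplus_sQ_{(s,s+j_0)}$. This is a torsion-free $B$-module generated by $M_0$, and its sheaf is invertible. Multiplication by a nonzero element of $Q_{(0,j_0)}$ or $Q_{(j_0,0)}$ embeds $M$ in $B$, raising degrees by $j_0$. The module $H^i(M):=H^i_{B_+}(M)$ is the corresponding shifted diagonal of $H^i_{\mathfrak b}(Q)$. Put
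$$\mathfrak a=\operatorname{ann}_B\bigoplus_{i\le m}H^i(M),\qquad\rho=(m+1)(\lambda-1),\qquad g=(m+1)\lambda D.$$

**Step 1: good projections.** Let $p\in Z$ be a closed point, and let $W_p\subset B_1$ consist of the forms vanishing at $p$. Call an $(m+1)$-dimensional subspace $V\subset B_1$ *good at $p$* if the following hold.

* (a) $V$ has no base point on $Z$.
* (b) $V\cap W_p$ generates a reduction of the maximal ideal of $\mathcal O_{Z,p}$.
* (c) The zero scheme of $V\cap W_p$ in $Z\setminus\{p\}$ is a nonempty finite reduced set $\Gamma$.
* (d) For each $p'\in\Gamma$, some $s_{p'}\in B_\rho$ is nonzero at $p'$ and vanishes on $\Gamma\setminus\{p'\}$.

We claim that a general $V$ is good at $p$. For such $V$, the space $V\cap W_p$ is spanned by $m$ general forms $z_1,\dots,z_m\in W_p$. Thus (a) and (b) are standard.

Choose a smooth dense open set $U\subset Z$ on which $v_0$ and $h$ are invertible and $\xi$ is an open immersion into $\{\Phi=0\}$. The maps given by $Q_{(1,0)}$ and $Q_{(0,1)}$ are nonconstant. So we may assume that each of them separates $p$ from every point of $U$.

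For $p'\in U$, choose elements of $Q_{(1,0)}$ and $Q_{(0,1)}$ vanishing at $p'$ but not at $p$. Their product spans a complement of $W_p$ in $B_1$ and vanishes to second order at $p'$. Hence $W_p\to\mathcal O_{Z,p'}/\mathfrak m_{p'}^2$ is onto, so projection from $p$ is unramified on $U$. Bertini's theorem for unramified maps and a dimension count give (c), with $\Gamma\subset U$.

For (d) we use the classical Bezoutian. Write $hz_i/v_0=G_i(\xi)$ with $\deg G_i\le\lambda$, and put $G_0=\Phi$. For $p'\in\Gamma$, the point $\xi(p')$ is a simple common zero of $G_0,\dots,G_m$. Write
$$G_i(X)=\sum_ja_{ij}(X)\,(X_j-\xi_j(p')),\qquad\deg a_{ij}\le\lambda-1.$$
At $\xi(p')$, the determinant $\det(a_{ij})$ equals the Jacobian, which is nonzero. At every other common zero the matrix has a nonzero kernel. So $s_{p'}=v_0^\rho\det(a_{ij}(\xi))$ satisfies (d).

**Step 2: if $V$ is good at $p$, then some $\Delta\in k[V]_g\cap\mathfrak a$ is nonzero at $p$.**

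Put $T=k[V]$. Since $Z$ is CM, the finite map $\pi:Z\to\operatorname{Proj}T$ is flat of degree $D$. It is étale along $\Gamma$, hence generically separable.

For $L=B$ or $M$, the module $\operatorname{Hom}_T(\bigwedge^DL,T)$ is reflexive of rank one. It is therefore free, generated by a homogeneous alternating form $\det_L$. Say that $\det_L$ raises degrees by $\gamma(L)\in\mathbb Z$. The restriction of $\det_B$ to $M$ is a nonzero multiple of $\det_M$, so
$$\gamma(M)\le\gamma(B)+mD.\tag{3}$$

Choose $z_0\in V\setminus W_p$. It is nonzero on $\Gamma\cup\{p\}$. Choose elements $b_i$, each a product of $o_i\ge0$ forms from $W_p$, such that the $\bar b_i=b_i/z_0^{o_i}$ give a basis of the local ring at $p$ of the fibre $\pi^{-1}(\pi(p))$. We claim that
$$\sum_io_i\le-\gamma(B).\tag{4}$$

By separability, there is a nonzero form $\theta\in T$ with
$$\det\big(\operatorname{Tr}(x_iy_j)\big)=\theta\,{\det}_B(x)\,{\det}_B(y)\qquad(x,y\in B^D).$$
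Its degree is $-2\gamma(B)$, and locally it generates the discriminant ideal of $\pi$.

Let $(O,\mathfrak n)$ be the completed local ring at $\pi(p)$. The ring $\widehat{\mathcal O}_{Z,p}$ is a direct factor of the completion of $\pi_*\mathcal O_Z$, and it is $O$-free on the $\bar b_i$. Its discriminant $\det(\operatorname{Tr}_p(\bar b_i\bar b_j))$ therefore divides $\theta$ in $O$. Here $\operatorname{Tr}_p$ is the trace of this factor.

Extend the $\mathfrak n$-adic order valuation to an algebraic closure $\Omega$ of $\operatorname{Frac}O$. Every $O$-algebra map $\widehat{\mathcal O}_{Z,p}\to\Omega$ lands in the valuation ring. By (b), it sends the maximal ideal to elements of value at least $1$. The trace $\operatorname{Tr}_p$ is a sum of such maps, so $\operatorname{Tr}_p(\bar b_i\bar b_j)\in\mathfrak n^{o_i+o_j}$. Hence $\theta$ vanishes to order at least $2\sum o_i$ at $\pi(p)$. This order is at most $\deg\theta$, which proves (4).

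Next we find $w\in B_{\rho+1}$ vanishing on $\Gamma$ but not at $p$. If some $s_{p'}$ is nonzero at $p$, multiply it by a linear form vanishing at $p'$ but not at $p$. Otherwise normalize so that $(s_{p'}/z_0^\rho)(p')=1$, and take $w=z_0(z_0^\rho-\sum s_{p'})$.

Choose $y\in M_0$ nonzero at each point of $\Gamma\cup\{p\}$. The $D$ elements $wb_iy$ and $s_{p'}y$ give a basis of the fibre of $\pi_*\widetilde M$ at $\pi(p)$. The value $\Delta$ of $\det_M$ on them is thus nonzero at $p$. By (3) and (4),
$$\deg\Delta\le(\rho+1)D+\sum o_i+\gamma(M)\le(\rho+1+m)D=g.$$
By Cramer's rule, $\Delta M$ lies in the free $T$-module spanned by these elements. So multiplication by $\Delta$ on $M$ factors through a free $T$-module, and $\Delta\in\mathfrak a$. Multiplying by a power of $z_0$ makes the degree exactly $g$.

**Step 3: $\mathfrak a$ contains $T_+^{(m+1)^2g}$ for some linear Noether normalization $T$ of $B$.**

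We choose subspaces $V_j$ and forms $\Delta_j\in k[V_j]_g\cap\mathfrak a$ successively, for $0\le j\le m$. Pick a point on each irreducible component of $\{\Delta_0=\dots=\Delta_{j-1}=0\}\subset Z$, and take $V_j$ good at all these points. A general linear combination $\Delta_j$ of the forms from Step 2 is nonzero at each of them. The dimension drops at each stage, so $\Delta_0,\dots,\Delta_m$ have no common zero on $Z$.

Let $S=\operatorname{Sym}(V_0+\dots+V_m)$, a polynomial ring in $v\le(m+1)^2$ variables. The image of $Z$ in $\operatorname{Proj}S$ is a variety of degree at most $D$. It is therefore cut out set-theoretically by forms of degree at most $D\le g$. So the preimage of $\mathfrak a$ in $S$ contains forms of degree $g$ with no common zero, and hence a regular sequence of $v$ such forms. It then contains every form of degree greater than $v(g-1)$. Take $T=k[V_0]$.

**Step 4: vanishing near the diagonal.** Put $\kappa=(m+1)^3g$, so that $N_0=(m+1)\kappa$. Let $y_1,\dots,y_{m+1}$ be the $\kappa$-th powers of the variables of $T$, and let $M^{(j)}=M/(y_1,\dots,y_j)M$.

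The module $M$ is free on the punctured spectrum of $T$. So the higher Koszul homology of $y_1,\dots,y_j$ on $M$ has finite length. The local hypercohomology of this Koszul complex therefore gives a filtration of $H^i(M^{(j)})$ with $j+1$ factors. They are subquotients of sums of shifted copies of $H^i(M),\dots,H^{i+j}(M)$. By Step 3, $T_+^\kappa$ kills $H^i(M^{(j)})$ whenever $i+j\le m$.

The kernel of $y_{j+1}$ on $M^{(j)}$ has finite length. For $i\ge1$ and $i+j\le m$ we obtain exact sequences
$$H^{i-1}(M^{(j+1)})\to H^i(M^{(j)})(-\kappa)\xrightarrow{\,0\,}H^i(M^{(j)})\to H^i(M^{(j+1)}).\tag{5}$$
Consequently, for $i\le m$, the module $H^i(M)(-i\kappa)$ is a quotient of $H^0(M^{(i)})$. Thus
$$H^i(M)_s=0\qquad\text{for }i\le m,\ s<-m\kappa.\tag{6}$$

For $1\le i\le m+1$, the sequences (5) also embed $H^i(M)$ in $H^i(M^{(m+1-i)})$. To bound the latter, consider a fibre of $Z\to\operatorname{Proj}T$. It has length $D$, and its Hilbert function increases strictly until it reaches $D$. So $B_{D-1}$ surjects onto its ring of functions. Also, some element of $M_0$ generates $\widetilde M$ along the fibre.

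Hence there is a map $F\to M$ with cokernel of finite length, where $F$ is $T$-free with basis in degrees at most $D-1$. The module $F/(y_1,\dots,y_{m+1-i})F$ has dimension $i\ge1$, so its $H^i$ surjects onto $H^i(M^{(m+1-i)})$. This $H^i$ vanishes in degrees above $D-1+m\kappa-(m+1)$. Since $\kappa\ge D$ and $H^0(M)=0$, we get
$$H^i(M)_s=0\qquad\text{for all }i\text{ and }s\ge N_0-m.\tag{7}$$

**Step 5: the two quadrants.** We use the bigraded form of Mumford's lemma; compare [HSS]. Call a coherent sheaf $\mathcal F$ on $Z$ *regular* if
$$H^{i_1+i_2}(\mathcal F(-i_1,-i_2))=0\qquad\text{for all }i_1,i_2\ge0\text{ with }i_1+i_2>0.$$
Put $E=Q_{(1,0)}$, and consider the twists of the exact Koszul complex
$$\cdots\to\textstyle\bigwedge^2E\otimes\mathcal F(-1,0)\to E\otimes\mathcal F\to\mathcal F(1,0)\to0.$$
They show that if $\mathcal F$ is regular, then $\mathcal F(1,0)$ is regular and $H^0(\mathcal F(1,0))=E\cdot H^0(\mathcal F)$. The same holds in the other direction. So for $a,b\ge0$, the sheaf $\mathcal F(a,b)$ has no higher cohomology, and its space of sections is $Q_{(a,b)}H^0(\mathcal F)$.

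Only pairs with $i_1+i_2\le m$ matter in the definition. Letting $M$ vary, (7) shows that $\mathcal O_Z(N_0,N_0)$ is regular, with space of sections $Q_{(N_0,N_0)}$. This proves the first assertion.

Since $N_0-m>m\kappa$, (6) and Serre duality show that $\omega_Z(N_0,N_0)$ is regular. Serre duality then gives $H^i(\mathcal O_Z(a,b))=0$ for $i<m$ and $a,b\le-N_0$. This is the second assertion. ∎

## 3. Proof of Theorem 1

Replace $I$ by the ideal generated by $I_d$. This does not change the sheaf $\widetilde I$. For $c\ge de$, it changes neither $(I^e)_c$ nor $H^i_{\mathfrak m}(I^e)_c$.

In this section only, give $R$ the standard bigrading $R_{(a,e)}=(I^e)_{a+de}t^e$. Criterion (2) then concerns the bidegrees $(as,es)$, where $a=c-de$. We apply Proposition 4 to $R$ and to $R[u]$, where $u$ is a new variable of degree $(0,1)$.

### The constants

For $Q=R$ we have $m=n-1$. Since $\dim B_s\le\dim A_{(d+1)s}$, we have $D\le\mu(d+1)^{n-1}$.

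For $Q=R[u]$ we have $m=n$ and $\dim B_s\le\sum_{e=0}^s\dim A_{s+de}$. Comparing leading terms gives
$$D\le\mu\frac{(d+1)^n-1}{d}\le2\mu(d+1)^{n-1}.$$

We check $(*)$ with $\lambda=\mu+d+1$. Take general $x_1,\dots,x_{n+1}\in A_1$. Then $A$ is finite and generically separable over $k[x_1,\dots,x_n]$, and $x_{n+1}$ is a primitive element. Its minimal polynomial has degree $\mu$. The derivative of this polynomial at $x_{n+1}$ is a nonzero form $\psi\in A_{\mu-1}$, and the classical conductor formula gives $\psi A\subset k[x_1,\dots,x_{n+1}]$.

Choose $0\ne f\in I_d$, and put
$$v_i=x_{i+1}ft\quad(0\le i\le n),\qquad h=\psi f/x_1^{\mu+d-1}.$$
For $R[u]$, add $v_{n+1}=x_1u$. The minimal polynomial gives the required equation among the $\xi_i$. For $F\in I_{d+1}$ and $x\in A_1$ we have
$$h\,\frac{Ft}{v_0}=\frac{\psi F}{x_1^{\mu+d}},\qquad h\,\frac{xu}{v_0}=\xi_{n+1}\frac{\psi fx}{x_1^{\mu+d}}.$$
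These are polynomials of degree at most $\lambda$ in the $\xi_i$. Finally, $\lambda\le\frac32\mu(d+1)$, so $N_0\le N$ in both cases.

### Part 2

Let $Q=R[u]$. The rings $R_x$ with $0\ne x\in A_1$ are CM [LV, Proposition 3.3.4]. For $0\ne y\in Q_{(0,1)}$, the CM ring $Q_{xy}$ is a Laurent polynomial ring over the coordinate ring of an affine chart of $Z$. These charts cover $Z$. So $Z$ is CM, and Proposition 4 applies.

Decompose by the degree in $u$, writing $H^i_{\mathfrak b}(Q)=\bigoplus_jE^i_ju^j$ with bigraded $R$-modules $E^i_j$. Then
$$(E^i_j)_{(a,e)}\subset H^i_{\mathfrak b}(Q)_{(a,e+j)}.\tag{8}$$
The sequence $0\to Q\xrightarrow{u}Q\to R\to0$ gives $E^i_j\cong E^i_{-1}$ for $j<0$. It also gives exact sequences
$$E^i_0\to H^i_{\mathfrak p\cap\mathfrak q}(R)\to E^{i+1}_{-1}.\tag{9}$$

For any ideal $\mathfrak c\subset R$ we have $H^i_{(\mathfrak c,u)}(Q)=H^{i-1}_{\mathfrak c}(R)\otimes_ku^{-1}k[u^{-1}]$. The Mayer–Vietoris sequence for $\mathfrak pQ$ and $(\mathfrak q,u)$ therefore yields $E^i_j\cong H^i_{\mathfrak p}(R)$ for $j\ge0$. It also yields exact sequences
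$$H^{i-1}_{\mathfrak M}(R)\to H^{i-1}_{\mathfrak q}(R)\to E^i_{-1}\to H^i_{\mathfrak M}(R)\to H^i_{\mathfrak q}(R).$$

Suppose first that $e\ge0$. Since $R$ is locally CM, every $A$-module $H^i_{\mathfrak q}(R)_{(*,e)}$ is $\mathfrak m$-torsion [HT, Proposition 1.2]. So all the maps $H^i_{\mathfrak M}(R)\to H^i_{\mathfrak q}(R)$ are isomorphisms in degree $(*,e)$, and $(E^i_{-1})_{(*,e)}=0$ for all $i$. By (9), $H^i_{\mathfrak p\cap\mathfrak q}(R)_{(a,e)}$ is a quotient of
$$H^i_{\mathfrak p}(R)_{(a,e)}=H^i_{\mathfrak m}(I^e)_{a+de}\cong(E^i_N)_{(a,e)}.$$
For $a\ge N$ this vanishes for all $i$, by (8) and Proposition 4. For $(a,e)=(0,0)$ and $i<n$ it vanishes by hypothesis.

Now suppose that $e<0$, $a\le-N$ and $i<n$. Then $H^i_{\mathfrak p}(R)_{(a,e)}=0$. By (9), (8) and Proposition 4,
$$H^i_{\mathfrak p\cap\mathfrak q}(R)_{(a,e)}\hookrightarrow(E^{i+1}_{-N})_{(a,e)}\subset H^{i+1}_{\mathfrak b}(Q)_{(a,e-N)}=0.$$
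Criterion (2) now proves part 2.

### Part 1

Since one diagonal is CM, the blow-up is a CM scheme. The condition at $s=0$ in (2) does not depend on the diagonal, so it holds too.

If $\dim_kI_d\ge2$, Proposition 4 with $Q=R$ gives the conditions at $s\ne0$ whenever $a,e\ge N$. If $\dim_kI_d=1$, the diagonals are the Veronese subrings of $A$. One of them is CM, so $\operatorname{Proj}A$ is CM and $H^i_{\mathfrak m}(A)_0=0$ for $i<n$. As $R$ is a polynomial ring over $A$, part 2 applies. ∎

## 4. Proof of Theorem 2

We return to the original bigrading. Write $L^j=\bigoplus_cL_{(c,j)}$ for a bigraded module $L$, and ${}^\vee$ for the graded $k$-dual. Since $R$ is CM of dimension $n+1$, the Mayer–Vietoris sequence gives
$$H^i_{\mathfrak p\cap\mathfrak q}(R)\cong H^i_{\mathfrak p}(R)\oplus H^i_{\mathfrak q}(R)\qquad(i<n).\tag{10}$$
Also $H^p_{\mathfrak q}$ vanishes on bigraded modules for $p>\ell$, because $I_{\mathfrak m}$ has a reduction with $\ell$ generators.

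Let $\omega=H^{n+1}_{\mathfrak M}(R)^\vee$ be the canonical module of $R$. It is torsion-free. The $a$-invariant of $R$ is $-1$ in the second grading, and at most $a(A)$ in the first [LV, Lemma 3.4.7]. That is,
$$\omega^j=0\quad(j\le0),\qquad\operatorname{indeg}\omega^j\ge-a(A)\quad(j\ge1).$$

We use the bigraded duality (compare [HR])
$$H^i_{\mathfrak p}(R)^\vee\cong H^{n+1-i}_{\mathfrak q}(\omega),\qquad H^i_{\mathfrak p}(\omega)^\vee\cong H^{n+1-i}_{\mathfrak q}(R).\tag{11}$$
To see it, present $R$ over $S=k[X_1,\dots,X_v,Y_1,\dots,Y_r]$, and let $F$ be the minimal free resolution of $R$ or $\omega$. Then $F^*=\operatorname{Hom}_S(F,\omega_S)$ resolves the other module. On free modules, local cohomology with respect to $(X)$ or $(Y)$ is concentrated in degree $v$ or $r$ respectively. Moreover $H^v_{(X)}(F)^\vee\cong H^r_{(Y)}(F^*)$. Taking homology gives (11).

In particular, $H^p_{\mathfrak q}(R)^j=0$ for $j\ge0$, and $H^p_{\mathfrak q}(\omega)^j=0$ for $j>0$. As $A$ is CM, we also have $H^p_{\mathfrak q}(\omega)^0=0$ for $p\ge2$.

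Let $\mathbf H^p(L)$ denote the Koszul cohomology of $f_1t,\dots,f_rt$ on $L$. There is a spectral sequence $\mathbf H^a(H^b_{\mathfrak q}(L))\Rightarrow\mathbf H^{a+b}(L)$. In second degree $j$, its $(a,b)$ term is a subquotient of a sum of shifted copies of $H^b_{\mathfrak q}(L)^{j+a}$. Therefore, for $j\ge0$,
$$\mathbf H^p(R)^j=0\quad\text{for all }p,\qquad\mathbf H^p(\omega)^j=0\quad\text{for }p\ge2.\tag{12}$$

**Lemma 5.** *Let $L$ be a finitely generated torsion-free bigraded $R$-module with $H^p_{\mathfrak q}(L)_{(-c,-e)}\ne0$. Then $1\le p\le\ell$, and there is an integer $j$ with $\mathbf H^p(L)^j\ne0$, $L^{j+p}\ne0$ and*
$$c\le d(e+j)+d_1+\dots+d_{p-1}+\delta-\operatorname{indeg}L^{j+p}.$$

*Proof.* Let $C=k[Y_1,\dots,Y_r]$ act through $Y_i\mapsto f_it$. Then
$$H^p_{\mathfrak q}(L)=\varinjlim_s\operatorname{Ext}^p_C(C/C_+^s,L),\qquad\mathbf H^p(L)=\operatorname{Ext}^p_C(k,L).$$
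The module $C/C_+^s$ is filtered by copies of $k$ in bidegrees $(w,i)$ with $w\le di$. So $\mathbf H^p(L)_{(w-c,j)}\ne0$ for some $w$ and $j$ with $w\le d(e+j)$.

Take a nonzero cocycle $\zeta$ of this bidegree. Its components $\zeta_\sigma$ are indexed by the $p$-element subsets $\sigma\subset\{1,\dots,r\}$. The component $\zeta_\sigma$ has bidegree $(w-c+\sum_{i\in\sigma}d_i,\ j+p)$.

Some nonzero component has $r\in\sigma$. Otherwise, for any $\sigma$ with $\zeta_\sigma\ne0$, the coboundary of $\zeta$ would have the nonzero component $\pm f_rt\,\zeta_\sigma$ at $\sigma\cup\{r\}$.

For a set $\sigma$ containing $r$ we have $\sum_{i\in\sigma}d_i\le d_1+\dots+d_{p-1}+\delta$. The inequality follows. ∎

Apply the lemma to $L=R$. By (12) we have $j\le-1$, and $\operatorname{indeg}R^{j+p}=(j+p)\delta$. So $H^p_{\mathfrak q}(R)_{(-c,-e)}\ne0$ implies
$$c\le de+j(d-\delta)+\sum_{i=1}^{\ell-1}(d_i-\delta)\le de+\beta.\tag{13}$$

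Now apply it to $L=\omega$, with $p=n+1-i$ and $i<n$. Again $j\le-1$. By (11), $H^i_{\mathfrak p}(R)_{(c,e)}\ne0$ implies
$$c\le d(e-1)+d_1+\dots+d_{\ell-1}+\delta+a(A)=de+\beta+(\ell-1)\delta+a(A).\tag{14}$$

Let $(c,e)$ satisfy the bound of Theorem 2, and consider (10) in bidegree $(cs,es)$. The first summand vanishes for $s<0$ trivially, for $s=0$ because $A$ is CM, and for $s>0$ by (14). The second summand vanishes for $s\ge0$ by (11), and for $s<0$ by (13). Criterion (2) completes the proof. ∎

## 5. Proof of Theorem 3

### Part 1

Let $P=k[x,y,w_1,\dots,w_{\ell-2}]$ have the standard grading, and put $I_0=(x^\ell,y^\ell)P_+$. The Rees algebra of $(x^\ell,y^\ell)$ is $P[U,V]/(\varphi)$, where $\varphi=x^\ell V-y^\ell U$. The Rees algebra of $I_0$ is the sum of its components whose $P$-degree is at least their $(U,V)$-degree.

Write $\#$ for the Segre product, and consider
$$(P\#C)\big/\varphi\cdot\big(P(-\ell)\#C(-1)\big).\tag{15}$$
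For $C=k[U,V,W]$, this ring is $P[I_0t]$. For $C=k[U,V]$, it is the fibre cone $F$ of $I_0$.

The module $P(-\ell)$ lives in degrees $\ge\ell$, and its top local cohomology in degrees $\le0$. The module $C(-1)$ lives in degrees $\ge1$, and its top local cohomology in negative degrees. By the Künneth formula [GW, Theorem 4.1.5], both Segre products in (15) are CM of dimension $\ell+\dim C-1$. Hence $P[I_0t]$ is CM of dimension $\ell+1$, and $F$ is CM of dimension $\ell$.

Map $P$ to $A$ by $w_i\mapsto z_i^q$. This makes $A$ finite and free over a polynomial extension of $P$. So $R=P[I_0t]\otimes_PA$ is CM, with fibre cone $F$.

The ideal $I$ has $2\ell-4\ge\ell-1$ minimal generators of degree $d=\ell+q$, and four of degree $\delta=\ell+1$. Thus $\beta=(\ell-2)(q-1)$ and $(\ell-1)\delta\le n$. By Theorem 2, the diagonals with $c>de+\beta$ are CM.

For the converse, take $C=k[U,V]$. By (15), $H^\ell_{F_+}(F)$ is the kernel of
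$$\varphi:\ H^\ell_{P_+}(P)(-\ell)\,\#\,H^2_{C_+}(C)(-1)\longrightarrow H^\ell_{P_+}(P)\,\#\,H^2_{C_+}(C).$$
For $e\ge1$, the nonzero Čech class $1/(xyw_1\cdots w_{\ell-2}\,w_1^eU^eV)$ is killed by $x$ and $y$. So it lies in this kernel.

In the bigrading of $R$ we have $\deg w_i=(q,0)$, $\deg U=\deg V=(\ell,1)$ and $\deg\varphi=(2\ell,1)$. The corresponding element of $H^\ell_{F_+}(F)$ therefore has bidegree
$$\big(2\ell-2-(\ell-2+e)q-\ell(e+1),\,-e\big)=(-de-\beta,-e).$$

Since $n>\ell$, the ring $A$ has a further variable $v$, and $R$ surjects onto $F[v]$. The functor $H^\ell_{\mathfrak q}$ is right exact, so $H^\ell_{\mathfrak q}(R)$ surjects onto $H^\ell_{F_+}(F)[v]$. Hence $H^\ell_{\mathfrak q}(R)_{(-c,-e)}\ne0$ for every $c\le de+\beta$. By (10) and (2), no diagonal with $c\le de+\beta$ is CM. ∎

### Part 2

We adapt the method of Chardin–D'Cruz [CD] and Chardin–Fall [CF], who obtain ideals of large regularity from monomial curves. Put
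$$m=n-3,\qquad\nu=q^{m+1},\qquad d=m(q-1)+1\ge q+1.$$
In $A=k[x,z,y_0,\dots,y_m]$, let $f=y_0^d$ and $I=J+(f)$, where
$$J=\big(x^qy_1-z^qy_0,\ \ y_j^q-y_0^{q-1}y_{j+1}\ (1\le j<m),\ \ xy_m^q-y_0^{q+1}\big).$$

**The components of $J$.** Inverting $y_0$ in $A/J$ makes all the variables units. With $\tau=z/x$, the equations become $y_0=x\tau^\nu$ and $y_j=x\tau^{\nu+q^j}$ for $1\le j\le m$. So $(A/J)_{y_0}=k[x^{\pm1},\tau^{\pm1}]$. Let $P$ be the kernel of the map from $A$ to this ring.

The other minimal primes of $J$ are $P_1=(y_0,\dots,y_m)$ and $P_2=(y_0,\dots,y_{m-1},x)$. Hence $J$ is a complete intersection and $\dim A/J=2$.

At $P_1$, the initial forms of the generators of $J$ are one linear form and $m$ forms of degree $q$ in the $y_j$. They have no nontrivial common zero. So they form a regular sequence with socle degree $m(q-1)$, and $f\in J_{P_1}$ by Nakayama's lemma.

In $(A/J)_{P_2}$ we have $y_0\in(x^q)$ and $x\in(y_0^{q+1})$, so $y_0=0$. Since $J$ is unmixed and $f\notin P$, it follows that $J:f^j=P$ for all $j\ge1$.

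**$R$ is locally CM.** Localize at a prime of $\operatorname{Proj}A$ containing $I$. If it does not contain $P$, then $I$ localizes to the complete intersection $J$, whose Rees algebra is CM. Otherwise it contains $P$ strictly, and the localization $\bar A$ of $A/J$ is CM of dimension one.

The equalities $J:f^j=P$ give $J\cap I^j=JI^{j-1}$ for all $j\ge1$. By the Valabrega–Valla criterion [VV], the generators of $J$ give a regular sequence in the associated graded ring of $I$. The quotient by this sequence is $\operatorname{gr}_{(f)}(\bar A)$.

On this quotient, multiplication by the initial form of $f$ is injective in positive degrees. Its kernel in degree zero is $(P,f)\bar A/f\bar A\cong P\bar A$, which has no socle. So $\operatorname{gr}_{(f)}(\bar A)$ has no socle, and it is CM of dimension one. Thus the associated graded ring of the localized ideal is CM. Over a regular local ring, this implies that the Rees algebra is CM [Li, Theorem 5].

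**The diagonals.** Put $\eta=z^{\nu-1}/x=x^{\nu-2}\tau^{\nu-1}\in\operatorname{Frac}(A/P)$. A monomial of degree $\nu-2$ in $A/P$ has $\tau$-exponent at most $\nu-2$ or at least $\nu$. So $\eta\notin A/P$. However, both
$$x\eta=z^{\nu-1}\qquad\text{and}\qquad y_m^q\eta=x^{q-2}z^{\nu-1-q}y_0^qy_1$$
lie in $A/P$. The ideal $P+(x,y_m)$ is $\mathfrak m$-primary, because $P$ contains $J$ and $z^\nu-x^{\nu-1}y_0$. So $\eta$ is a section of $A/P$ on the punctured spectrum.

Now use the exact sequence
$$0\to(A/P)(-d)\xrightarrow{\,f\,}A/J\to A/I\to0.$$
Since $A/J$ has depth two, the image of $\eta$ is represented by a form $G\in A$ of degree $d+\nu-2$. This form lies in the saturation of $I$, and it maps to $f\eta$ in $A/P$.

Hence $Gf^{e-1}$ lies in the saturation of $I^e$. It does not lie in $I^e$, since that would force $f^e\eta\in f^e(A/P)$. So $Gf^{e-1}t^e$ defines a nonzero class in $H^1_{\mathfrak p\cap\mathfrak q}(R)_{(c,e)}$ for $c=de+\nu-2$. By (2), this diagonal is not CM. ∎

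## References

[BEL] A. Bertram, L. Ein, R. Lazarsfeld, *Vanishing theorems, a theorem of Severi, and the equations defining projective varieties*, J. Amer. Math. Soc. 4 (1991).

[CS] G. Caviglia, E. Sbarra, *Characteristic-free bounds for the Castelnuovo–Mumford regularity*, Compos. Math. 141 (2005).

[Ch] M. Chardin, *Cohomology of projective schemes: from annihilators to vanishing*, arXiv:math/0209338.

[CD] M. Chardin, C. D'Cruz, *Castelnuovo–Mumford regularity: examples of curves and surfaces*, arXiv:math/0210270.

[CF] M. Chardin, A. L. Fall, *Sur la régularité de Castelnuovo–Mumford des idéaux, en dimension 2*, arXiv:math/0503740.

[CHTV] A. Conca, J. Herzog, N. V. Trung, G. Valla, *Diagonal subalgebras of bigraded algebras and embeddings of blow-ups of projective spaces*, Amer. J. Math. 119 (1997).

[CH] S. D. Cutkosky, J. Herzog, *Cohen–Macaulay coordinate rings of blowup schemes*, Comment. Math. Helv. 72 (1997).

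[EHL] L. Ein, H. T. Hà, R. Lazarsfeld, *Saturation bounds for smooth varieties*, Algebra Number Theory 16 (2022).

[GW] S. Goto, K. Watanabe, *On graded rings I*, J. Math. Soc. Japan 30 (1978).

[HT] H. T. Hà, N. V. Trung, *Asymptotic behaviour of arithmetically Cohen–Macaulay blow-ups*, Trans. Amer. Math. Soc. 357 (2005); arXiv:math/0405214.

[HSS] M. Hering, H. Schenck, G. G. Smith, *Syzygies, multigraded regularity and toric varieties*, Compos. Math. 142 (2006).

[HR] J. Herzog, A. Rahimi, *Local duality for bigraded modules*, Illinois J. Math. 51 (2007).

[LV] O. Lavila-Vidal, *On the diagonals of a Rees algebra*, PhD thesis, Universitat de Barcelona, 1999; arXiv:math/0407041.

[Li] J. Lipman, *Cohen–Macaulayness in graded algebras*, Math. Res. Lett. 1 (1994).

[MV] C. Miyazaki, W. Vogel, *Bounds on cohomology and Castelnuovo–Mumford regularity*, arXiv:alg-geom/9602021.

[TZ] T. N. Trung, G. Zhu, *Regularity and stabilization of integral closures of powers of homogeneous ideals*, arXiv:2611.24686.

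[VV] P. Valabrega, G. Valla, *Form rings and regular sequences*, Nagoya Math. J. 72 (1978).
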